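\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Traceless rank one varieties modulo Rost motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{blank}[thm]{}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of MacDonald's motivic decomposition of the variety $X(J)$ of traceless rank one elements in a reduced simple Jordan algebra $J$ with coordinate algebra $C$. After one blow up on each side, $X(J)\times\PP(C)$ agrees with the quadric of a Pfister multiple, except at points whose residue fields split $C$. Such points contribute only Rost motives, and the Poincar\'e polynomial counts them.
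\end{abstract}

In \cite{Mac09} MacDonald computed the Chow motives of a family of projective homogeneous varieties of types ${}^2A_{n-1}$, $C_n$ and $F_4$. Let $C$ be a composition algebra of dimension $2^r$, with norm $\phi$, over a field $k$ of characteristic $0$. Let $b=\langle b_1,\dots,b_n\rangle$ be a non-degenerate quadratic form, where $n\geq 3$, and $n=3$ if $r=3$. These data define a Jordan algebra $J$, whose traceless rank one elements form a projective variety $X(J)$. Write $R^r$ for the Rost motive of $\phi$, and $F^r_n$ for Vishik's higher form of the motive of the quadric $b=0$ (see \ref{background}).

\begin{thm}[{\cite[Thm.\ 3.12]{Mac09}}]\label{main}
If $r=0$, then $X(J)$ is isomorphic to the quadric $b=0$, so its integral motive is $F^0_n$. If $r\geq 1$, put $N=2^r\lfloor\frac{n-1}{2}\rfloor+2^{r-1}$. Then, with coefficients in $\Z/2$,
\[
\M(X(J))\cong F^r_n\oplus\bigoplus_{j=0}^{\lfloor n/2\rfloor-1}\ \bigoplus_{i=1}^{N-1}R^r\{i+2^rj\}.
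\]
\end{thm}

Our purpose is to give a simpler proof. When $C$ is associative, there is a Hopf map from the quadric $Q$ of $\phi\otimes b$ to $X(J)$, and only the zero divisors of $C$ prevent it from being a $\PP(C)$-bundle. We will use a substitute for this map which also makes sense for octonions, and prove the following.

\begin{thm}[See Prop.\ \ref{congruence}]\label{introcong}
For $r\geq1$ and $\phi$ anisotropic, the motives of $X(J)\times\PP(C)$ and $Q$ with coefficients in $\Z/2$ have the same indecomposable summands, with the same multiplicities, apart from Tate twists of $R^r$.
\end{thm}

Up to Rost motives, $F^r_n$ is by definition the result of dividing $\M(Q)$ by $\M(\PP(C))$. Thm.\ \ref{main} therefore follows by cancelling this factor and comparing Poincar\'e polynomials.

\begin{blank}\textbf{Earlier work.}
The proof in \cite{Mac09} uses a birational map to $X(J)$ from the smaller quadric $Q'$ of $\phi\otimes\langle b_1,\dots,b_{n-1}\rangle\perp\langle b_n\rangle$. It identifies the base scheme of this map case by case through representation theory, and finds its motive from the theory of generically split varieties \cite{PSZ08}. It then decomposes $\M(Q')$ by Vishik's criteria on Witt indices, and follows the Rost summands through an induction on $n$. We need none of these four steps. We do keep from \cite{Mac09} the birational map, which goes back to Jacobson \cite{Ja85}, the blow up of $X(J)$ that resolves its inverse, and the inductive use of the blow up formula with the Krull--Schmidt theorem.

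For $r=1$ the comparison with $Q$ is due to Krashen \cite{Kr07}. Semenov and Zainoulline \cite[Thm.\ (C)]{SZ08} deduced that case of Thm.\ \ref{main} from it, even integrally, using Poincar\'e polynomials. The idea of discarding whatever splits $C$ is modelled on Karpenko's computations modulo norms from a quadratic extension \cite{Ka12}, and is related to Vishik's isotropic motives \cite{Vi19}. There is now also a general isomorphism criterion for motives of homogeneous varieties, based on the structure theory of upper motives \cite{DQ23}. We use no results from these five papers.
\end{blank}

\begin{blank}\textbf{Notational conventions.}
Schemes are separated and of finite type over $k$, and varieties are integral. A bar over a scheme or a correspondence denotes extension to an algebraic closure $\bar k$. We put $d=2^r$ and $e=d/2$, and $P\subset\PP(C)$ is the quadric $\phi=0$. Chow groups $\Ch$ and motives $\M$ have coefficients in $\Z/2$ unless stated otherwise, with the conventions of \cite[Ch.\ XII]{EKM08}. A motive is \emph{split} if it is a sum of Tate motives $\Z/2\{i\}$. If $M_{\bar k}$ is split, its Poincar\'e polynomial $p(M)$ has one term $t^i$ for each summand $\Z/2\{i\}$. We abbreviate $(a)_t=1+t+\dots+t^{a-1}$.
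\end{blank}

Section \ref{jordan} describes $X(J)$ in coordinates and recalls its split forms. Section \ref{geometry} constructs the two blow ups and their common open subset. In Section \ref{motives} we pass to motives and prove the theorems.

\section{Jordan algebras}\label{jordan}

Let $H_m$ be the space of hermitian $m\times m$ matrices over $C$, for $1\leq m\leq n$. With $\Gamma=\mathrm{diag}(b_1,\dots,b_n)$, the algebra $J$ consists of the matrices $h\Gamma$ for $h\in H_n$, under the product $\frac12(xy+yx)$. Every reduced simple Jordan algebra of degree at least $3$ has this form \cite{Ja68}. We identify $J$ with $H_n$, so that its trace becomes $\sum b_ih_{ii}$.

\begin{blank}\label{coordinates}\textbf{Rank one elements.}
A column $c\in C^m$ gives a matrix $cc^*=(c_i\bar c_j)\in H_m$. Fix an index $i$, and let $V_m\subset\PP(H_m)$ be the closure of
\[
\{[cc^*] : c_i=1\}.
\]
The entries of such a column generate an associative algebra; for $r=3$ this is Artin's theorem, as at most two of them differ from $1$. So $c$ and $cc_j^{-1}$ give the same point when $\phi(c_j)\neq0$, and $V_m$ does not depend on $i$. In the affine space $h_{ii}=1$ the displayed set is the graph of a polynomial function of the $i$th column. It is therefore the whole open part $h_{ii}\neq0$ of $V_m$.

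The variety $V_n$ is Jacobson's variety of rank one elements of $J$ \cite[\S4, Thm.\ 4.26]{Ja85}. Let $X_m$ be the scheme-theoretic section of $V_m$ by the hyperplane $\sum_{i\leq m}b_ih_{ii}=0$. Then $X_n=X(J)$ and $X_1=\emptyset$. The last column identifies the open part $h_{mm}\neq0$ of $X_m$ with the smooth affine quadric
\begin{equation}\label{chart}
b_1\phi(c_1)+\dots+b_{m-1}\phi(c_{m-1})+b_m=0.
\end{equation}
\end{blank}

If $r=0$, then $[c]\mapsto[cc^*]$ is the Veronese embedding, and it carries the quadric $b=0$ onto $X(J)$. This proves that case of Thm.\ \ref{main}. From now on $r\geq1$.

The split forms of $X_m$ are classical. We include their identification for completeness; compare \cite[Thm.\ 2.4]{Mac09}, whose argument we follow for $r=3$.

\begin{prop}\label{split}
For $2\leq m\leq n$, the scheme $X_m$ is a smooth variety of dimension $d(m-1)-1$, projective homogeneous under a semisimple group. Its motive is split over every field which splits $C$, and
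\[
p(X_m)=\frac{(em)_t\,(em-e)_t}{(e)_t}.
\]
\end{prop}

\begin{proof}
The variety $V_2$ has equation $h_{11}h_{22}=\phi(h_{12})$. So $X_2$ is the quadric of $b_1\phi\perp\langle b_2\rangle$, which has the stated properties.

For $m\geq3$, let $G$ be the identity component of the automorphism group of the Jordan algebra defined by $C$ and $\langle b_1,\dots,b_m\rangle$. It acts on the scheme $X_m$. Once we know that it is transitive on geometric points, smoothness and the dimension follow from (\ref{chart}). Extend scalars to any field splitting $C$.

\emph{Case $r=1$.} Here $C=k\times k$, a column $c$ is a pair of vectors $u,w\in k^m$, and $cc^*$ is determined by its first component $uw^t$. Thus $V_m$ is the Segre variety, and $X_m$ is the incidence variety $\sum b_iu_iw_i=0$. It is homogeneous under $G=\mathrm{PGL}_m$, and is a $\PP^{m-2}$-bundle over $\PP^{m-1}$.

\emph{Case $r=2$.} Here $C=M_2(k)$, and $c$ is a $2m\times2$ matrix with columns $u,w$. Multiplying each entry on the right by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies $H_m$ with the alternating $2m\times2m$ matrices, and $cc^*$ with $uw^t-wu^t$. Thus $V_m$ is the Grassmannian of planes in $k^{2m}$, and $X_m$ consists of the planes isotropic for the symplectic form $(u,w)\mapsto\sum b_i\det c_i$. It is homogeneous under the split group $G=\mathrm{PSp}_{2m}$, and hence cellular. Its tautological $\PP^1$-bundle is a $\PP^{2m-3}$-bundle over $\PP^{2m-1}$, which gives $p(X_m)$.

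\emph{Case $r=3$.} Here $J$ is the split Albert algebra, $G$ is split of type $F_4$, and the traceless elements form its $26$-dimensional irreducible representation $J_0$ \cite{Ja68,SV00}. The unique closed orbit in $\PP(J_0)$ is the $15$-dimensional cellular variety $F_4/P_4$, with Levi type $B_3$. Each geometric component of $X_3$ is $G$-stable and $15$-dimensional, so equals this orbit. The Weyl groups of $F_4$ and $B_3$ have degrees $2,6,8,12$ and $2,4,6$, so $p(X_3)=(12)_t(8)_t/(4)_t$.
\end{proof}

\section{The two blow ups}\label{geometry}

\begin{defn}
A scheme is \emph{negligible} if $\phi$ is isotropic over the residue field of each of its points, closed or not.
\end{defn}

The quadric $P$ is negligible, and so is any scheme which maps to a negligible one.

Let $Q_m\subset\PP(C^m)$ be the quadric $\sum_{i\leq m}b_i\phi(c_i)=0$, so that $Q_1=P$ and $Q_n=Q$. Fix $2\leq m\leq n$. The equation $c_m=0$ cuts out $Q_{m-1}$ in $Q_m$. There is a parallel statement for $X_m$, in which we regard $H_{m-1}$ as the matrices in $H_m$ with last column zero.

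\begin{lem}\label{column}
The linear forms given by the last column cut out $X_{m-1}$ in $X_m$, as a scheme.
\end{lem}

\begin{proof}
Parametrize $V_m$ and $V_{m-1}$ by columns with $c_1=1$. Setting $c_m=0$ shows that $V_{m-1}\subset V_m$. Forgetting $c_m$ shows that every equation of $V_{m-1}$, applied to the upper left block, vanishes on $V_m$. Hence $V_m\cap\PP(H_{m-1})=V_{m-1}$ as schemes. Now intersect with the trace hyperplane.
\end{proof}

Let $\widetilde X_m$ be the blow up of $X_m$ along $X_{m-1}$, and $\widetilde Q_m$ the blow up of $Q_m$ along $Q_{m-1}$. Each centre is smooth of codimension $d$, or empty.

\begin{prop}\label{open}
The varieties $\widetilde X_m\times\PP(C)$ and $\widetilde Q_m$ have isomorphic dense open subsets with negligible complements.
\end{prop}

\begin{proof}
Let $Q'_m\subset\PP(C^{m-1}\times k)$ be the smooth quadric cut from $Q_m$ by requiring $c_m$ to be a scalar. Let $U'\subset Q'_m$ be the open subset where some $\phi(c_i)$ is non-zero, and put
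\[
U=U'\times(\PP(C)\setminus P).
\]
The complement of $U$ in $Q'_m\times\PP(C)$ is negligible, since at each of its points one of the coordinates is a non-zero isotropic vector of $\phi$. We will find $U$ inside both varieties.

The map $v:[c]\mapsto[cc^*]$ is regular on $U'$, because the diagonal entries of $cc^*$ are the $\phi(c_i)$. By \ref{coordinates} it is a birational map from $Q'_m$ to $X_m$, whose inverse takes the last column. By Lemma \ref{column}, $\widetilde X_m$ is the closure of the graph of this inverse in $X_m\times Q'_m$. Over $U'$ this closure is just the graph of $v$. So the morphism $\widetilde X_m\times\PP(C)\to Q'_m\times\PP(C)$ is an isomorphism over $U$, and the rest of its source is negligible.

On the other side, the $d$ coordinates of $c_m$ cut out a centre of codimension $d$, so
\[
\widetilde Q_m=\{([c],[\lambda])\in Q_m\times\PP(C) : c_m\text{ is a scalar multiple of }\lambda\}.
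\]
Every composition algebra satisfies $\phi(y\lambda)=\phi(y)\phi(\lambda)$ and $(y\lambda)\bar\lambda=(y\bar\lambda)\lambda=\phi(\lambda)y$. Therefore
\[
([c],[\lambda])\longmapsto([c_1\lambda,\dots,c_m\lambda],[\lambda])
\]
is an isomorphism from $Q'_m\times(\PP(C)\setminus P)$ to the open part $\phi(\lambda)\neq0$ of $\widetilde Q_m$; its inverse multiplies on the right by $\bar\lambda$. The rest of $\widetilde Q_m$ maps to $P$. So the image of $U$ has negligible complement in $\widetilde Q_m$ as well.
\end{proof}

\begin{remark}
We will not need the base scheme $Z$ of $v$, defined by $c_i\bar c_j=0$ for all $i,j$. Its smoothness, which underlies the Sarkisov link of \cite{Mac09}, can nevertheless be seen directly. At a point of the punctured cone over $Z$, some $c_i$ with $i<m$ is non-zero, say $c_1$. Choose $a\in C$ such that $\beta=\phi(c_1+a)-\phi(c_1)-\phi(a)$ is invertible near that point. On the scheme $\phi(c_1)=0$, the identity $(y\bar c_1)a+(y\bar a)c_1=\beta y$ shows that $y\mapsto\beta^{-1}(y\bar a)c_1$ is a projection onto $\{y:y\bar c_1=0\}=Cc_1$. The equations $c_j\bar c_1=0$ thus say that $c_m=0$ and that $c_2,\dots,c_{m-1}$ lie in the subbundle $Cc_1$. The other equations follow by associativity if $r\leq2$, and by multiplicativity of $\phi$ if $m\leq3$. So the punctured cone over $Z$ is locally a vector bundle over the punctured cone over $P$, and is smooth. Hence both projections from $\widetilde X_m\subset X_m\times Q'_m$ are blow ups with smooth centres.
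\end{remark}

\section{Motives}\label{motives}

\begin{blank}\label{background}\textbf{Background.}
The two motives in Thm.\ \ref{main} are defined by the following decompositions.

By Rost \cite{Ro98}, $\M(P)\cong\bigoplus_{i=0}^{e-1}R\{i\}$ for a motive $R=R^r$ with $p(R)=1+t^{e-1}$. It is indecomposable if $\phi$ is anisotropic, and split otherwise. By Vishik \cite[Thm.\ 6.1]{Vi04}, there is a motive $F=F^r_n$ with
\begin{equation}\label{vishik}
\M(Q_n)\cong\bigoplus_{i=0}^{d-1}F\{i\}\ \oplus\
\begin{cases}0&n\text{ even},\\ \M(P)\{e(n-1)\}&n\text{ odd}.\end{cases}
\end{equation}

We also use two standard properties of projective homogeneous varieties under semisimple groups. Both also hold for the zero-dimensional quadric $P$ that occurs when $r=1$, and we include it among these varieties.
\begin{itemize}
\item \emph{Rost nilpotence} \cite[Thm.\ 8.2]{CGM05}: an endomorphism of the motive of such a variety is nilpotent if it vanishes over $\bar k$.
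\item \emph{Krull--Schmidt} \cite{CM06}, \cite[Cor.\ 2.6]{Ka13}: let $\mathcal C$ be the category generated by these motives under finite sums, Tate twists and direct summands. Each object of $\mathcal C$ is a finite sum of indecomposables, which are unique up to isomorphism and order.
\end{itemize}
\end{blank}

\begin{blank}\textbf{Negligible subsets.}
The next two lemmas show that changing a negligible subset affects only the Rost summands. The first adapts the usual proof that $\mathrm{CH}_0$ is a birational invariant \cite[Ex.\ 16.1.11]{Fu98}. The second is a Leray--Hirsch argument; compare \cite[\S3]{PSZ08}.
\end{blank}

\begin{lem}\label{summand}
Let $Y$ and $Y'$ be smooth projective varieties with a common dense open subset $U$. If $Y\setminus U$ is negligible, then $\M(Y)$ is a direct summand of $\M(Y')\oplus\M(Y\times P)$.
\end{lem}

\begin{proof}
Let $\gamma:\M(Y)\to\M(Y')$ be the class of the closure of the diagonal of $U$, and $\gamma^t$ its transpose. On $U\times Y'$, the cycle $\gamma$ is the graph of the inclusion $U\to Y'$. So $\gamma^t\circ\gamma$ and $\gamma^t$ have the same restriction to $U\times Y$, namely the graph of the inclusion $U\to Y$. By the localization sequence, $\mathrm{id}-\gamma^t\circ\gamma$ is a sum of classes of subvarieties $S\subset(Y\setminus U)\times Y$ of dimension $\dim Y$.

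Each $S$ is negligible, so it has a rational map to $P$. The closure of the graph of this map lies in $Y\times Y\times P$ and projects birationally onto $S$. The sum of these closures is a morphism $\alpha:\M(Y)\to\M(Y\times P)$ with
\[
\mathrm{id}_{\M(Y)}=\gamma^t\circ\gamma+\mathrm{pr}_Y\circ\alpha .
\]
Thus $(\gamma,\alpha)$ has a left inverse.
\end{proof}

\begin{lem}\label{product}
Suppose $\phi$ is anisotropic, and let $W$ be one of the $X_m$ or $Q_m$. Then $\M(W\times P)$ is a sum of Tate twists of $R$.
\end{lem}

\begin{proof}
The field $K=k(P)$ splits $C$ and makes $\phi$ hyperbolic, so $\M(W_K)$ is split (for $X_m$, see Prop.\ \ref{split}). Write the diagonal of $W_K$ as $\sum x_j\times y_j$, with $x_j\in\Ch^{a_j}(W_K)$ and $y_j\in\Ch_{a_j}(W_K)$. By taking closures, extend $x_j,y_j$ to classes $\xi_j,\eta_j$ on $W\times P$. Let $\pi:W\times P\to P$ be the projection. The formula
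\[
\theta(z)=\sum_j\eta_j\cdot\pi^*\pi_*(\xi_j\cdot z),
\]
read as a sum of composites of correspondences, defines an endomorphism $\theta$ of $\M(W\times P)$ which factors through $\bigoplus_j\M(P)\{a_j\}$. By Rost's decomposition and Krull--Schmidt, it suffices to show that $\theta$ is invertible.

If $r=1$, then $P=\Spec K$ and $\theta$ is the identity. If $r\geq2$, consider the action of $\bar\theta$ on $\Ch(\overline W\times\overline P)=\Ch(\overline W)\otimes\Ch(\overline P)$. It is $\Ch(\overline P)$-linear. Reducing modulo the nilpotent ideal $\Ch^{>0}(\overline P)$ amounts to restricting to the generic fibre over $\overline P$, where $\bar\theta$ acts as the identity. So $\bar\theta-1$ acts nilpotently. An endomorphism of a split motive is determined by its action on Chow groups, so $\bar\theta-1$ is nilpotent. Since $W\times P$ is projective homogeneous under a product of semisimple groups, $\theta-1$ is nilpotent too.
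\end{proof}

\begin{blank}\textbf{The motive of $X(J)$.}
Suppose $\phi$ is anisotropic. Let $A$ be the Grothendieck group of $\mathcal C$ with respect to direct sums, and write $[Y]$ for the class of $\M(Y)$. By Krull--Schmidt, $A$ is free abelian on the indecomposables, and motives with the same class are isomorphic. Let $t$ act by the Tate twist. It permutes the indecomposables freely, since their Poincar\'e polynomials are non-zero by Rost nilpotence. Hence the quotient of $A$ by $\Z[t^{\pm1}]\cdot[R]$ is a free $\Z[t^{\pm1}]$-module. We write $\equiv$ for equality in this quotient. Thm.\ \ref{introcong} is the case $m=n$ of the following.
\end{blank}

\begin{prop}\label{congruence}
If $\phi$ is anisotropic, then $(d)_t\,[X_m]\equiv[Q_m]$ for $1\leq m\leq n$.
\end{prop}

\begin{proof}
For $m=1$ this says that $0\equiv[P]$. Let $m\geq2$ and put $\tau=t+\dots+t^{d-1}$. By the blow up formula \cite[\S9]{Ma68}, the motives of $Y=\widetilde X_m\times\PP(C)$ and $Y'=\widetilde Q_m$ are sums of twists of those of $X_m,X_{m-1}$ and of $Q_m,Q_{m-1}$ respectively, with
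\[
[Y]=(d)_t\bigl([X_m]+\tau[X_{m-1}]\bigr),\qquad [Y']=[Q_m]+\tau[Q_{m-1}].
\]
By Lemma \ref{product}, $\M(Y\times P)$ and $\M(Y'\times P)$ are sums of twists of $R$. Prop.\ \ref{open} lets us apply Lemma \ref{summand} in both directions. So every indecomposable other than a twist of $R$ has the same multiplicity in $\M(Y)$ as in $\M(Y')$. Thus $[Y]\equiv[Y']$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{main}]
Put $l=\lfloor n/2\rfloor$ and $g=\sum_{j=0}^{l-1}t^{dj}$. The twists of $R$ in the statement are counted by $f=g\cdot(t+\dots+t^{N-1})$.

The numbers $en$ and $e(n-1)$ are $dl$ and $N$, in some order. So Prop.\ \ref{split} gives
\[
p(X_n)=g\,(1+t^e)\,(N)_t.
\]
Substituting $p(Q_n)=(1+t^{en-1})(en)_t$ and $p(P)=(1+t^{e-1})(e)_t$ into (\ref{vishik}) gives, for either parity of $n$,
\[
p(F)=g\,(1+t^{N+e-1}).
\]
Subtracting, we obtain
\begin{equation}\label{count}
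p(X_n)-p(F)=f\cdot(1+t^{e-1})=f\cdot p(R).
\end{equation}

If $\phi$ is isotropic, then $\M(X_n)$, $F$ and $R$ are split, and (\ref{count}) proves the theorem. Otherwise Prop.\ \ref{congruence} and (\ref{vishik}) give
\[
(d)_t\,[X_n]\equiv[Q_n]\equiv(d)_t\,[F].
\]
We may cancel $(d)_t$ in a free module. So $[X_n]=[F]+f'\,[R]$ in $A$ for some $f'\in\Z[t^{\pm1}]$, and (\ref{count}) forces $f'=f$. The two motives in the statement have the same class in $A$, and are therefore isomorphic.
\end{proof}

\begin{remark}
For $r=2,3$, the formula of Thm.\ \ref{main} is indexed exactly as in \cite{Mac09}; for example $r=3$ gives $F^3_3\oplus\bigoplus_{i=1}^{11}R^3\{i\}$. For $r=1$, the summands $R^1\{i+2j\}$ are indexed there by $1\leq i\leq2\lfloor\frac n2\rfloor$ and $0\leq j\leq\lfloor\frac{n-3}2\rfloor$. This is the same collection of twists as ours, since both are counted by
\[
t(1+t)\sum_{0\leq i<\lfloor n/2\rfloor}t^{2i}\sum_{0\leq j<\lfloor(n-1)/2\rfloor}t^{2j}.
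\]
\end{remark}

\begin{thebibliography}{CGM05}
\small

\bibitem[CGM05]{CGM05} \textsc{V. Chernousov}, \textsc{S. Gille} and \textsc{A. Merkurjev}. Motivic decomposition of isotropic projective homogeneous varieties. \textit{Duke Math. J.} \textbf{126} (2005), 137--159.

\bibitem[CM06]{CM06} \textsc{V. Chernousov} and \textsc{A. Merkurjev}. Motivic decomposition of projective homogeneous varieties and the Krull--Schmidt theorem. \textit{Transform. Groups} \textbf{11} (2006), 371--386.

\bibitem[DQ23]{DQ23} \textsc{C. De Clercq} and \textsc{A. Qu\'eguiner-Mathieu}. Higher Tate traces of Chow motives. \texttt{arXiv:2302.12311}.

\bibitem[EKM08]{EKM08} \textsc{R. Elman}, \textsc{N. Karpenko} and \textsc{A. Merkurjev}. \textit{The algebraic and geometric theory of quadratic forms}. Colloquium Publications 56 (American Mathematical Society, 2008).

\bibitem[Fu98]{Fu98} \textsc{W. Fulton}. \textit{Intersection theory}. Second edition (Springer, 1998).

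\bibitem[Ja68]{Ja68} \textsc{N. Jacobson}. \textit{Structure and representations of Jordan algebras}. Colloquium Publications 39 (American Mathematical Society, 1968).

\bibitem[Ja85]{Ja85} \textsc{N. Jacobson}. Some projective varieties defined by Jordan algebras. \textit{J. Algebra} \textbf{97} (1985), 565--598.

\bibitem[Ka12]{Ka12} \textsc{N. Karpenko}. Unitary grassmannians. \texttt{arXiv:1204.0379}.

\bibitem[Ka13]{Ka13} \textsc{N. Karpenko}. Upper motives of algebraic groups and incompressibility of Severi--Brauer varieties. \textit{J. Reine Angew. Math.} \textbf{677} (2013), 179--198.

\bibitem[Kr07]{Kr07} \textsc{D. Krashen}. Motives of unitary and orthogonal homogeneous varieties. \textit{J. Algebra} \textbf{318} (2007), 135--139.

\bibitem[Mac09]{Mac09} \textsc{M.L. MacDonald}. Projective homogeneous varieties birational to quadrics. \textit{Doc. Math.} \textbf{14} (2009), 47--66.

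\bibitem[Ma68]{Ma68} \textsc{Yu.I. Manin}. Correspondences, motifs and monoidal transformations. \textit{Math. USSR-Sb.} \textbf{6} (1968), 439--470.

\bibitem[PSZ08]{PSZ08} \textsc{V. Petrov}, \textsc{N. Semenov} and \textsc{K. Zainoulline}. $J$-invariant of linear algebraic groups. \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{41} (2008), 1023--1053.

\bibitem[Ro98]{Ro98} \textsc{M. Rost}. The motive of a Pfister form. Preprint (1998),\\ \texttt{www.math.uni-bielefeld.de/\~{}rost/data/motive.pdf}. See also \cite[Ch.\ XVII]{EKM08}.

\bibitem[SZ08]{SZ08} \textsc{N. Semenov} and \textsc{K. Zainoulline}. Essential dimension of Hermitian spaces. \texttt{arXiv:0805.1161}.

\bibitem[SV00]{SV00} \textsc{T.A. Springer} and \textsc{F.D. Veldkamp}. \textit{Octonions, Jordan algebras and exceptional groups} (Springer, 2000).

\bibitem[Vi04]{Vi04} \textsc{A. Vishik}. Motives of quadrics with applications to the theory of quadratic forms. In \textit{Geometric methods in the algebraic theory of quadratic forms}, Lecture Notes in Math. 1835 (Springer, 2004), 25--101.

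\bibitem[Vi19]{Vi19} \textsc{A. Vishik}. Isotropic motives. \texttt{arXiv:1904.09263}.

\end{thebibliography}
\end{document}
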